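\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\title[Short Proofs for Isocohomological Groups]{Polynomial Cohomology, Fillings, and Relative Hyperbolicity: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65; Secondary 20J06, 20F67}
\keywords{polynomial cohomology, higher Dehn functions, relatively hyperbolic groups}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bHom}{\operatorname{bHom}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Ji and Ramsey characterized the isocohomological groups of type $HF^\infty$ by polynomial bounds on their higher Dehn functions. We give a short proof, using only finite chains, which works over $\C$ and over $\Z$ at once. The cohomology and the fillings must be taken over the same ring: we exhibit a group with a finite classifying space which is isocohomological for all Fr\'echet coefficients, although its integral Dehn functions are not all polynomially bounded. We also give a short direct proof of their theorem that being isocohomological and of type $HF^\infty$ passes from peripheral subgroups to a relatively hyperbolic group.
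\end{abstract}

\maketitle

\section{Introduction}

One approach to the Novikov conjecture goes through the growth of group cocycles. Connes and Moscovici \cite{CM} proved the conjecture for every finitely generated group $G$ with property RD whose complex cohomology classes all have representatives of polynomial growth. Cochains of polynomial growth make sense with values in any Fr\'echet module $V$ over the algebra $S_1(G)$ of functions with $\sum_g |f(g)|(1+|g|)^k<\infty$ for all $k$. Their cohomology $HP^*(G;V)$ comes with a comparison map to $H^*(G;V)$, and $G$ is called \emph{isocohomological} if this map is bijective for every such $V$.

Meyer \cite{Me} and Ogle \cite{Og} established this property for groups with polynomial combings. Ji and Ramsey then considered all groups of type $HF^\infty$, that is, those having a classifying space with finite skeleta. Their main theorem \cite[Theorem 2.6]{JR} asserts the equivalence of three conditions: the comparison map is always bijective, it is always surjective, and the higher Dehn functions are polynomially bounded. It was extended to other growth rates in \cite{JOR}. The passage from Dehn functions to cohomology has been treated again in \cite{BS, LP}, and a homological version appears in \cite{En}.

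The statement needs some care. The Dehn functions of \cite{JR} are introduced by counting cells in integral chains, while the proof there estimates weighted norms of complex chains. The discrepancy was pointed out by Bader and Sauer \cite{BS} and by Sauer and Weis \cite{SW}. In section 2 we prove the three-way equivalence for both kinds of filling by one argument. Complex fillings correspond to the Fr\'echet coefficients of \cite{JR}. Integral fillings, and thus the usual Dehn functions, correspond to coefficients which are only required to be abelian groups with seminorms. This gives every implication of \cite[Theorem 2.6]{JR}, under either reading, with one exception: the deduction of \emph{integral} bounds from \emph{Fr\'echet} coefficients. That implication is false, and section 3 gives a counterexample.

Our proof needs neither completed resolutions nor the bornological algebra and exact categories of \cite{JR, JOR, SW}. The estimates for equivariant maps reduce to one observation, Lemma \ref{lemOrbit}. Polynomial fillings make the complex of all cochains modulo polynomial cochains homotopy equivalent to zero, and the converse is the single identity \eqref{eqKey}. Several of the ideas are not new. The cocycle in that identity is the one used by Mineyev \cite{Mi} and by Ji and Ramsey. Bounded contractions go back to \cite{Og, Me}, and are obtained from integral fillings in \cite{BS, SW}. Lemma \ref{lemInt} is a version of \cite[Corollary 2.5]{JR}. Lemma \ref{lemSim} is an elementary Mittag-Leffler argument of the kind used to split sequences of Fr\'echet spaces \cite{VW}. All of these steps are proved here in full.

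Ji and Ramsey applied their characterization to show that a group hyperbolic relative to isocohomological $HF^\infty$ subgroups is again such a group \cite[Theorems 4.1 and 4.7]{JR}. They construct a classifying space by means of coset penetration estimates, and their argument uses the implication refuted in section 3. Related combination theorems are proved in \cite{JOR} through relative cohomology and spectral sequences, and in \cite{SW} through exact categories. In section 4 we prove their theorem as stated, with no use of Dehn functions. On the Rips complex of the cusped graph, the quotient complex for the group is simply the direct sum of those for the subgroups. This Rips complex was used for bounded cohomology by Franceschini \cite{Fr}. We do not discuss the separate theorem of \cite{JR} on combings.

\section{Characterization of the isocohomological property}

Let $R$ be $\Z$ or $\C$, let $G$ be a finitely generated group with word length $|g|$, and put $\wt g=1+|g|$. A seminorm on an $R$-module is a nonnegative subadditive function with $\|\lambda v\|\le|\lambda|\,\|v\|$. A \emph{coefficient module over $R$} is an $RG$-module $V$, Hausdorff and complete for seminorms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$, such that for each $k$ there are $C$ and $m$ with
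\begin{equation}\label{eqAction}
\|gv\|_k\le C\wt g^m\|v\|_m\qquad(g\in G,\ v\in V).
\end{equation}
Over $\C$ these are exactly the Fr\'echet spaces with a continuous action of $S_1(G)$. A linear map $T$ between modules with such sequences of seminorms is \emph{bounded} if for each $k$ there are $C$ and $m$ with $\|Tv\|_k\le C\|v\|_m$.

Given a set $\Sigma$ with a weight $w:\Sigma\to[1,\infty)$, we give the free module $R[\Sigma]$ the norms
\[ \Big\|\sum\lambda_\sigma\sigma\Big\|_k=\sum|\lambda_\sigma|\,w(\sigma)^k. \]
A function on $\Sigma$ is \emph{moderate} if it is bounded by a polynomial in $w$. A family $(v_\sigma)$ is \emph{polynomial} if $\|v_\sigma\|_k$ is moderate for every $k$. By the triangle inequality, a linear map on $R[\Sigma]$ is bounded exactly when its values on $\Sigma$ form a polynomial family.

\begin{defn}
We call $R[\Sigma]$ a weighted free module if $\Sigma$ is a free $G$-set with a set $\Sigma_0$ of orbit representatives such that
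\[ w(g\tau)\le\wt g\,w(\tau),\qquad \wt g\le w(g\sigma)\qquad(g\in G,\ \tau\in\Sigma,\ \sigma\in\Sigma_0). \]
A split resolution is a resolution $P_*\to P_{-1}=R$ by weighted free modules which has bounded differentials and a bounded $R$-linear contraction.
\end{defn}

The basic example is the bar resolution $B_n=R[G^{n+1}]$. Its weight is $\max_i\wt{g_i}$, its representatives are the tuples with $g_0=e$, and its contraction is $s(g_0,\dots,g_n)=(e,g_0,\dots,g_n)$. Write $\bHom_G$ for bounded equivariant linear maps. Then $HP^*(G;V)$ is the cohomology of $\bHom_G(B,V)$, and the comparison map is induced by the inclusion in $\Hom_G(B,V)$. For any split resolution $P$ put
\[ D(P,V)=\Hom_G(P,V)/\bHom_G(P,V). \]

\begin{lem}\label{lemOrbit}
An equivariant linear map $T$ from a weighted free module to a module satisfying \eqref{eqAction} is bounded if its values on $\Sigma_0$ form a polynomial family. In particular it is bounded if $\Sigma_0$ is finite.
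\end{lem}
\proof
If $\tau=g\sigma$ with $\sigma\in\Sigma_0$, then $\wt g\le w(\tau)$ and $w(\sigma)\le w(\tau)^2$. So $\|T\tau\|_k\le C\wt g^m\|T\sigma\|_m$ is moderate.
\endproof

\begin{lem}\label{lemCompare}
Let $P$ be a split resolution. The comparison map for $V$ is bijective in all degrees if and only if $D(P,V)$ is acyclic.
\end{lem}
\proof
For $P=B$ this is the long exact sequence. Let $P'$ be another split resolution, with contraction $s'$. Starting from the identity of $R$, define a chain map $f:P\to P'$ by $f\sigma=s'f\partial\sigma$ on representatives, extended equivariantly. Any two bounded equivariant chain maps $f,f'$ over the identity of $R$ are joined by the homotopy defined likewise by $h\sigma=s'(f-f'-h\partial)\sigma$. Both $f$ and $h$ are bounded, by induction and Lemma \ref{lemOrbit}. Hence the homotopy type of $D(P,V)$ does not depend on $P$.
\endproof

Now let $G$ be of type $HF^\infty$, let $X$ be the universal cover of a classifying space with finite skeleta, and let $C_*=C_*(X;R)$ be the augmented cellular chain complex. Choose a cell $\sigma$ in each orbit. We regard $g\sigma$ as located at $g$, and give it weight $\wt g$. Up to constant factors this is one plus its distance from a basepoint. Each $C_n$ is now a weighted free module, and $\partial$ is bounded in each norm $\|\cdot\|_k$ separately, since $\|\partial g\sigma\|_k\le\wt g^k\|\partial\sigma\|_k$. For $n$-cycles $b$ define
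\[ \|b\|_{f,k}=\inf\{\|a\|_k:\partial a=b\},\qquad
d^n_{k,m}(t)=\sup\{\|b\|_{f,k}:\|b\|_m\le t\}. \]
When $R=\Z$ the function $d^n=d^n_{0,0}$ counts cells with multiplicity, and is the usual $n$-th homological Dehn function.

\begin{defn}
$X$ has polynomial Dehn functions over $R$ if for all $n,k\ge0$ there is an $m$ such that $d^n_{k,m}$ is bounded by a polynomial.
\end{defn}

Over $\C$ one must allow $m>k$, because scaling makes any finite $d^n_{k,m}$ linear. Over $\Z$ the weights may be dropped altogether.

\begin{lem}\label{lemInt}
$X$ has polynomial Dehn functions over $\Z$ if and only if $d^n$ is polynomially bounded for every $n\ge1$.
\end{lem}
\proof
A vertex of weight $t$ is joined to a base vertex by $O(t)$ edges of weight $O(t)$, so $d^0_{k,k+1}$ is always linearly bounded. Fix $n\ge1$. There is an $L$ such that each cell $\sigma$ of dimension $n$ or $n+1$ is located within $L$ of the cells occurring in $\partial\sigma$. Call two cells adjacent if their boundaries share a cell, and divide chains into components accordingly. Distinct components have boundaries with disjoint supports.

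A cycle with at most $t$ cells has at most $t$ components. Each is a cycle, and has a translate whose cells have weight at most $1+2Lt$. Hence
\[ d^n(t)\le t\,d^n_{0,m}\big(t(1+2Lt)^m\big). \]
Conversely let $\|b\|_1\le t$, and let $a$ be a filling with fewest cells. No component of $a$ is a cycle, so the boundary of each contains a cell of $b$, which has weight at most $t$. Hence $d^n_{k,1}(t)\le d^n(t)\big(t+2L\,d^n(t)\big)^k$.
\endproof

The definition supplies a good filling for one norm at a time. The next lemma supplies one for all norms at once. It is only needed over $\C$, as integral chains satisfy $\|a\|_k\le\|a\|_1^k$ for $k\ge1$.

\begin{lem}\label{lemSim}
Suppose $X$ has polynomial Dehn functions over $R$. Then every polynomial family of $n$-cycles $z=z_\sigma$, indexed by the $n$-cells, bounds a polynomial family of chains.
\end{lem}
\proof
We omit the index $\sigma$. Choose increasing $m_j\ge j$ such that $d^{n+1}_{j+1,m_j}$ is polynomially bounded. For each $j\ge0$ choose fillings $a_j$ of $z$ with $\|a_j\|_{m_j}$ moderate. Then $a_{j+1}-a_j=\partial c_j$ with $\|c_j\|_{j+1}$ moderate. Write $c_j=c_j'+c_j''$, where $c_j'$ is the part on cells of weight at most $r_j=2^j\|c_j\|_{j+1}$. Then $\|c_j''\|_j\le2^{-j}$, and $c_j'$ is a polynomial family because $\|c_j'\|_k\le r_j^k\|c_j\|_0$.

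The finite chain $a=a_0+\sum_{j<w(\sigma)}\partial c_j''$ fills $z$. Fix $k$. For all but finitely many $\sigma$ we have $w(\sigma)\ge k$, and then
\[ a=a_k-\sum_{j<k}\partial c_j'+\sum_{k\le j<w(\sigma)}\partial c_j''. \]
In the norm $\|\cdot\|_k$ the first two terms are moderate and the last is uniformly bounded.
\endproof

\begin{thm}\label{thmMain}
Let $G$ be of type $HF^\infty$ and let $R$ be $\C$ or $\Z$. These three conditions are equivalent.
\begin{enumerate}
\item[(1)] The map $HP^*(G;V)\to H^*(G;V)$ is bijective for every coefficient module $V$ over $R$.
\item[(2)] It is surjective for every coefficient module $V$ over $R$.
\item[(3)] $X$ has polynomial Dehn functions over $R$.
\end{enumerate}
When they hold, $C_*(X;R)$ is a split resolution.
\end{thm}
\proof
(1) $\implies$ (2) is immediate.

(2) $\implies$ (3): Let $V$ be the Hausdorff completion of the module of $n$-cycles for the seminorms $\|\cdot\|_{f,k}$. These are quotient seminorms from $C_{n+1}$, so \eqref{eqAction} holds. The map $\partial:C_{n+1}\to V$ is an equivariant cocycle. Let $\psi:C\to B$ be an equivariant chain equivalence. By (2),
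\[ \partial=c\psi+v\partial \]
for a bounded cocycle $c:B_{n+1}\to V$ and an equivariant map $v:C_n\to V$. Given an $n$-cycle $b=\partial a$, we have $\psi a=s\psi b+\partial s\psi a$. As $c$ vanishes on boundaries,
\begin{equation}\label{eqKey}
b=(cs\psi+v)\,b\quad\text{in }V.
\end{equation}
The maps $c$ and $s$ are bounded, and so are $\psi$ and $v$ by Lemma \ref{lemOrbit}. Thus for each $k$ there are $C$ and $m$ with $\|b\|_{f,k}\le C\|b\|_m$.

(3) $\implies$ (1): We build a bounded contraction $s$ of $C_*$, starting by sending $1\in R$ to a vertex. If $s$ is defined below degree $n$, the cycles $\sigma-s\partial\sigma$ form a polynomial family indexed by the $n$-cells. Let $s\sigma$ be the filling given by Lemma \ref{lemSim}, and extend linearly. So $C_*$ is split. By Lemma \ref{lemOrbit} we have $D(C_*,V)=0$, and Lemma \ref{lemCompare} gives (1).
\endproof

For $R=\C$, condition (1) is the isocohomological property. A Fr\'echet module is also a coefficient module over $\Z$, with the same cochains and the same polynomial cochains. So the case $R=\Z$ and Lemma \ref{lemInt} give the following.

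\begin{cor}\label{corUsual}
An $HF^\infty$ group whose usual Dehn functions $d^n$, $n\ge1$, are polynomially bounded is isocohomological.
\end{cor}

We also recover the geometric invariance stated in \cite{JR}.

\begin{cor}
Among $HF^\infty$ groups, being isocohomological is invariant under quasiisometry.
\end{cor}
\proof
Let $X$ and $X'$ belong to quasiisometric groups. Up to translation, each has only finitely many integral cycles of a given dimension, size and diameter. Extending the quasiisometries cell by cell therefore gives chain maps $\alpha:C_*(X)\to C_*(X')$ and $\beta:C_*(X')\to C_*(X)$, and a homotopy $1-\beta\alpha=\partial h+h\partial$, which in each dimension send cells to chains of bounded size and increase weights by at most a constant factor. These maps are bounded. If $a'$ fills $\alpha b$, then $\beta a'+hb$ fills $b$. So condition (3) passes from $X'$ to $X$.
\endproof

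\section{Separating integral and complex fillings}

This section shows that Corollary \ref{corUsual} has no converse. It is not used elsewhere. Li and Manin \cite{LM} separated rational from integral fillings in any one dimension by using flag complexes with torsion in their homology. We borrow that idea, but need a group of type $HF^\infty$ and control of all dimensions together. The rescaling in Lemma \ref{lemTwo} is in the spirit of Davis and Leary's computation for Artin groups \cite{DL}. From now on all resolutions are over $\Z$; as noted above, this covers Fr\'echet coefficients too.

Let $K$ be a flag triangulation of the real projective plane. Let $A$ be its right-angled Artin group, generated by the vertices of $K$, with adjacent vertices commuting. Let $F$ be free on $x,y$, and let $\phi$ be the automorphism $x\mapsto xy$, $y\mapsto x$. Put
\[ G=F\rtimes A, \]
where every vertex acts by $\phi$. Both $F$ and $A$ have finite classifying spaces, so $G$ has one.

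We use two known isoperimetric inequalities. First, the universal cover $Y$ of the Salvetti complex of $A$ is a CAT(0) cube complex, so its Dehn functions $d^n$ are polynomially bounded \cite{We}, \cite[\S2]{ABDDY}. Second, $M=F\rtimes_\phi\Z$ satisfies a quadratic isoperimetric inequality \cite{BG}. Its classifying space can be taken two-dimensional, and then $d^n=0$ for $n\ge2$. So $A$ and $M$ satisfy the conditions of Theorem \ref{thmMain} over $\Z$.

Let $B(F)$ be the bar resolution of $F$, weighted by the word length \emph{of $G$}. For a coefficient module $V$ of $G$ put
\[ N=\Hom_F(B(F),V)/\bHom_F(B(F),V). \]
This is a complex of $A$-modules, with $A$ acting on $F$ by conjugation.

\begin{lem}\label{lemTwo}
The comparison map for $G$ and $V$ is bijective in all degrees if and only if multiplication by $2$ is bijective on $H^*(N)$.
\end{lem}
\proof
The module $C_p(Y)$ is free over $\Z A$ on cubes $Q_\tau$, one for each simplex $\tau=\{a_1,\dots,a_p\}$ of $K$, including the empty one, and
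\[ \partial Q_\tau=\sum_i(-1)^{i-1}(a_i-1)\,Q_{\tau\setminus a_i}. \]
Consider the free $\Z G$-resolution $P=B(F)\otimes C_*(Y)$. Here $F$ acts by translation on the first factor and $A$ acts diagonally. For $u\in A$, give $(f_0,\dots,f_q)\otimes uQ_\tau$ the weight $\max_i\wt{f_iu}$. Since $G$ acts on the tuple $(f_iu)$ by left multiplication, $P$ is weighted free, with representatives given by $f_0=u=e$. We have $\wt u\le\wt{fu}$ and $\wt f\le\wt{fu}^2$, so this weight and the product weight $\wt u\max_i\wt{f_i}$ bound each other polynomially. The bounded contractions of the two factors therefore give one of $P$, and $P$ is split. By Lemma \ref{lemOrbit} a cochain on $P$ is bounded exactly when it is bounded on each $B(F)\otimes Q_\tau$. Hence $D(P,V)$ is the total complex of $\Hom_A(C_*(Y),N)$.

For a vertex $a$, the subgroup generated by $F$ and $a$ is a copy of $M$. Its word length agrees with that of $G$, because sending all vertices to $a$ retracts $G$ onto it. Apply the previous paragraph to this subgroup, with a line in place of $Y$. By Lemma \ref{lemCompare}, the total complex of $a-1:N\to N$ is acyclic. So $a-1$ is invertible on each $W=H^q(N)$.

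Multiplying the $\tau$-coordinate by $\prod_{a\in\tau}(a-1)$, whose factors commute, now identifies the augmented simplicial cochain complex of $K$ with constant coefficients $W$ with $\Hom_A(C_*(Y),W)$. Thus
\[ H^p(A;W)\cong\widetilde H^{p-1}(K;W). \]
This is the kernel of $2:W\to W$ for $p=2$, its cokernel for $p=3$, and zero otherwise. The spectral sequence $H^p(A;H^q(N))\Rightarrow H^{p+q}(D(P,V))$ of the double complex lies in two adjacent columns, so it degenerates. Lemma \ref{lemCompare} finishes the proof.
\endproof

\begin{thm}
The group $G$ is isocohomological, but its usual Dehn functions $d^n$, $n\ge1$, are not all polynomially bounded.
\end{thm}
\proof
If $V$ is a Fr\'echet module then $H^*(N)$ is a complex vector space, and Lemma \ref{lemTwo} gives the first assertion.

For the second, take $V=(\Z/2)[G]^2$, with every seminorm equal to the size of the support. This is a coefficient module over $\Z$ on which $G$ acts isometrically. It contains $(\Z/2)[F]^2$, the module of $1$-chains mod $2$ of the Cayley tree of $F$. Let $c(f_0,f_1)$ be the segment from $f_0$ to $f_1$ in that tree. This is an $F$-equivariant cocycle. The norms $\|c(e,\phi^jx)\|$ are Fibonacci numbers, whereas $\phi^jx=a^jxa^{-j}$ has length at most $2j+1$ in $G$. Coboundaries have the form $f_1v-f_0v$ and so are uniformly bounded in norm. Thus no cocycle cohomologous to $c$ lies in $\bHom_F(B(F),V)$, and $H^1(N)\ne0$.

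Since $2V=0$, Lemma \ref{lemTwo} shows that condition (1) of Theorem \ref{thmMain} fails over $\Z$. So does condition (3), and Lemma \ref{lemInt} applies.
\endproof

\section{Rips complexes for relatively hyperbolic groups}

The aim of this section is the theorem below. From the earlier sections it needs only Lemmas \ref{lemOrbit} and \ref{lemCompare}.

\begin{thm}\label{thmRel}
Let the finitely generated group $G$ be hyperbolic relative to finitely generated subgroups $H_1,\dots,H_r$, and let $V$ be a coefficient module for $G$. The comparison map with coefficients $V$ is bijective in all degrees for $G$ if and only if it is so for every $H_i$. Moreover, if every $H_i$ is of type $HF^\infty$, then so is $G$.
\end{thm}

Choose a finite generating set $S$ of $G$ such that $S_i=S\cap H_i$ generates $H_i$. The \emph{cusped graph} $\Gamma$ is obtained from the Cayley graph by adding vertices $(g,i,t)$ of \emph{depth} $t=1,2,\dots$, for $g\in G$ and $1\le i\le r$. We write $(g,i,0)=g$. The vertex $(g,i,t)$ is joined to $(g,i,t+1)$, and to $(gh,i,t)$ whenever $h\in H_i$ and $0<|h|_{S_i}\le2^t$. We give it the weight $2^t\wt g$.

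We quote the following standard facts. Relative hyperbolicity, in the sense of \cite{JR}, is equivalent to the hyperbolicity of $\Gamma$ \cite[Theorem 3.25]{GM}, \cite{Hr}. The cusped graph of a group relative to itself is always hyperbolic \cite[Theorem 3.8]{GM}. Finally, $G$ is finitely presented relative to the $H_i$, and these subgroups are undistorted \cite{Os}.

Fix an integer $\delta\ge1$ such that all vertices of $\Gamma$ satisfy
\begin{equation}\label{eqFour}
d(x,y)+d(z,u)\le\max\{d(x,z)+d(y,u),\ d(x,u)+d(y,z)\}+\delta.
\end{equation}
Let $P_n$ be the free abelian group on the $(n+1)$-tuples of vertices of diameter at most $2\delta$, modulo the degenerate tuples, in which two consecutive entries agree. The weight of a tuple is the largest weight of its entries. This is a weighted free module, whose representatives are the tuples with first entry of group coordinate $e$. The usual differential is bounded.

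\begin{lem}\label{lemRips}
$P$ is a split resolution.
\end{lem}
\proof
We follow Rips' contraction and keep track of weights. Put $\ell(x)=d(e,x)$ and choose a spanning tree of geodesics from $e$. Let $qx$ be the vertex $\delta$ steps closer to $e$ in this tree, or $e$ if $\ell(x)\le\delta$. Then
\begin{equation}\label{eqPush}
d(x,y)\le2\delta\ \text{ and }\ \ell(y)\le\ell(x)\quad\Longrightarrow\quad d(qx,y)\le2\delta.
\end{equation}
This is clear if $\ell(x)\le\delta$. Otherwise \eqref{eqFour} gives
\[ d(qx,y)+\ell(x)\le\max\{\delta+\ell(y),\ \ell(x)-\delta+d(x,y)\}+\delta\le\ell(x)+2\delta. \]

Let $\rho_jx$ be the first of $x,qx,q^2x,\dots$ with $\ell\le j$. One passes from $\rho_j\sigma$ to $\rho_{j-1}\sigma$ by applying $q$ to the entries with $\ell=j$. So if $\rho_j\sigma$ has diameter at most $2\delta$, two applications of \eqref{eqPush} show that $\rho_j\sigma\cup\rho_{j-1}\sigma$ does too. By downward induction this holds for all $j\ge1$, and we may define $s(1)=(e)$ and
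\[ s(x_0,\dots,x_n)=\sum_{j\ge1}\sum_{i=0}^n(-1)^i(\rho_{j-1}x_0,\dots,\rho_{j-1}x_i,\rho_jx_i,\dots,\rho_jx_n). \]
Terms with $j>\max_i\ell(x_i)$ are degenerate. The inner sum is the prism homotopy from $\rho_{j-1}$ to $\rho_j$, and $\rho_0$ is constant, so $s$ is a contraction.

A vertex $x=(g,i,t)$ is joined to $e$ by a path of depth at most $t$ and length $|g|+t\le w(x)$. So $s\sigma$ has at most $(n+1)w(\sigma)$ terms, and it remains to bound the weights along a geodesic $[e,x]$. In a hyperbolic graph there is a constant $\kappa$ such that each geodesic lies within $\kappa\log_2\lambda+\kappa$ of any path of length $\lambda\ge1$ with the same endpoints \cite[III.H.1.6]{BH}. Thus the greatest depth $T$ on $[e,x]$ satisfies $2^T\le2^\kappa w(x)^{\kappa+1}$. Each edge of $[e,x]$ moves the group coordinate by at most $2^T$. So its vertices have weight at most $2^T(1+2^Tw(x))$, which is moderate.
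\endproof

\proof[Proof of Theorem \ref{thmRel}]
Let $\Gamma_i$ be the subgraph spanned by the vertices $(h,i,t)$ with $h\in H_i$ and $t\ge1$. Its stabilizer is $H_i$, and the translates of the $\Gamma_i$ are the components of the subgraph of positive depth. After shifting depths by one, $\Gamma_i$ is the cusped graph of $H_i$ relative to itself, for the generating set consisting of the elements of $S_i$-length one or two. Choose $\delta$ so that \eqref{eqFour} holds in $\Gamma$ and in each $\Gamma_i$ with its own path metric. Lemma \ref{lemRips} gives split resolutions $P$ for $G$ and $P^i\subset P$ for $H_i$. Since $H_i$ is undistorted, the two weights on $P^i$ agree up to constant factors.

Suppose a tuple of $P$ has an entry of depth greater than $4\delta$. Then all geodesics between its entries stay at positive depth, so it belongs to a translate of some $P^i$. As $\Gamma$ is locally finite, the other tuples form finitely many orbits in each degree. Restriction therefore gives an exact sequence
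\begin{equation}\label{eqExact}
0\to\Hom_G(Q,V)\to\Hom_G(P,V)\to\bigoplus_i\Hom_{H_i}(P^i,V)\to0,
\end{equation}
where $Q$, the quotient of $P$ by all translates of the $P^i$, is finitely generated and free in each degree. By Lemma \ref{lemOrbit}, a cochain on $P$ is bounded exactly when its restrictions are. Hence
\[ D(P,V)\cong\bigoplus_iD(P^i,V), \]
and the first assertion follows from Lemma \ref{lemCompare}.

A group is of type $HF^\infty$ exactly when it is finitely presented and its cohomology commutes with direct limits of coefficients \cite[VIII.4, VIII.7]{Br}. Suppose this holds for the $H_i$. The finite relative presentation then makes $G$ finitely presented. The sequence \eqref{eqExact} is exact and natural for arbitrary $\Z G$-modules, and the cohomology of its outer terms commutes with direct limits. By the five lemma, so does $H^*(G;-)$.
\endproof

\begin{cor}
Let $G$ be hyperbolic relative to finitely many isocohomological subgroups of type $HF^\infty$. Then $G$ is isocohomological and of type $HF^\infty$. If the subgroups also have property RD, the Novikov conjecture holds for $G$.
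\end{cor}
\proof
Apply Theorem \ref{thmRel} to all Fr\'echet modules. Property RD passes from the peripheral subgroups to $G$ by \cite{DS}, so the last statement follows from \cite{CM}, as in \cite{JR}.
\endproof

Applying Theorem \ref{thmRel} to all coefficient modules over $\Z$, together with Theorem \ref{thmMain} and Lemma \ref{lemInt}, gives the integral counterpart.

\begin{cor}
Let $G$ be hyperbolic relative to finitely many $HF^\infty$ subgroups whose usual Dehn functions are all polynomially bounded. Then those of $G$ are polynomially bounded as well.
\end{cor}

\end{document}
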